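\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\Large\bf Inclusion Matrices and Adjacent Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0\le t\le k\le v-t$, let $W_{\overline{t}k}(v)$ be the inclusion matrix of the full-rank subsets of size at most $t$ vs.\ the $k$-subsets of $\{1,\ldots,v\}$. Ghorbani, Khosrovshahi, Maysoori and Mohammad-Noori showed that its Smith normal form is $(I\mid O)$, a result implicit in work of Bier. We give a short proof by symmetry. Subtracting two columns shows, by induction, that a linear relation among the rows is invariant under every adjacent transposition. No full-rank set contains the point $1$, so such a relation is trivial. Wilson's diagonal form and his criterion for integral solutions of $W_{tk}{\bf x}={\bf b}$ follow.

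\medskip
\noindent{\it Mathematics Subject Classification}: 05B20; 05B05; 15A21
\end{abstract}

\section{Introduction}

Throughout, $[v]=\{1,\ldots,v\}$, with $[0]=\emptyset$. We write $2^{[v]}$ for the family of all subsets of $[v]$ and $\binom{[v]}{k}$ for the family of its $k$-subsets, and we put $\binom{v}{-1}=0$. The {\it inclusion matrix} of one family vs.\ another has entry $1$ in row $S$ and column $K$ if $S\subseteq K$, and $0$ otherwise. That of $\binom{[v]}{t}$ vs.\ $\binom{[v]}{k}$ is denoted by $W_{tk}(v)$, or by $W_{tk}$.

Signed $t$-designs are the integral solutions of
\begin{equation}\label{design}
W_{tk}{\bf x}=\lambda{\bf 1},
\end{equation}
which is one reason to study $W_{tk}$ over the integers. Ghorbani, Khosrovshahi, Maysoori and Mohammad-Noori \cite{gkmm} used Frankl's rank of a set \cite{fra} to replace $W_{tk}$ by another inclusion matrix $W_{\overline{t}k}$. Their main theorem, Theorem \ref{snf} below, says that the new matrix has Smith form $(I\mid O)$.

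Several proofs of this theorem, or of an equivalent statement, are available. Bier \cite{bier} uses a double induction and binomial identities; see also \cite{px}. The proof in \cite{gkmm} and the recent one of Khare and Sah \cite{ks} split the matrix at the point $v$ and treat boundary cases separately. Heged\H{u}s and R\'onyai \cite{hr} compute a Gr\"obner basis. The simplest earlier argument known to us is due to Byramji, Dahiya and Lovett \cite{bdl}, who isolate an extremal coefficient by a suitably chosen sequence of swaps.

Our aim is a proof in which nothing has to be chosen. We show that a relation among the rows is symmetric in the points of $[v]$, and therefore zero. The argument needs no matching, no ordering of the rows, no complementation and no boundary case. Remark \ref{credit} compares it with the closest earlier work and says which ideas are borrowed.

Section 2 recalls the rank and the one property of it that the proof uses. Section 3 recalls the chains of $2^{[v]}$, which serve only to identify and count the rows of $W_{\overline{t}k}$. The proof and its applications are in Section 4. In Section 5 we deduce the corresponding result for the second matrix of \cite{gkmm}.

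\section{Rank and the deletion of two points}

The {\it walk} of a set $F\subseteq[v]$ is the sequence
$$e_F(i)=2\,|F\cap[i]|-i,\qquad i=0,1,\ldots,v.$$
It starts at $0$, rises by one at each element of $F$ and falls by one at every other point. Frankl's {\it rank} of $F$ is $r(F)=|F|-\max e_F$. The set $F$ is {\it full-rank} if $r(F)=|F|$, that is, if its walk is never positive. In particular, no full-rank set contains $1$.

Suppose that $F$ contains exactly one of the points $j$ and $j+1$. Delete both points and renumber the remaining ones in increasing order, so that $F$ becomes a set $F'\subseteq[v-2]$ of size $|F|-1$. The two deleted steps cancel, so the walk of $F'$ is that of $F$ with the terms $e_F(j)$ and $e_F(j+1)$ left out. Hence $\max e_{F'}\le\max e_F$, and
\begin{equation}\label{del}
\text{if $F$ is full-rank, then so is $F'$.}
\end{equation}

\begin{example}
The walk of $F=\{3,4,6\}\subseteq[6]$ is $0,-1,-2,-1,0,-1,0$. Deleting the points $4$ and $5$ gives $F'=\{3,4\}\subseteq[4]$, whose walk is $0,-1,-2,-1,0$.
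\end{example}

\section{The chains of $2^{[v]}$}

The chains used in \cite{gkmm} are the classical ones of \cite{deb}. We recall their description by Greene and Kleitman \cite{gk}.

Given $F\subseteq[v]$, scan $[v]$ from left to right. Pair each element of $F$ with the largest smaller non-element still waiting for a partner, if there is one. (The tableau of $F$ in \cite{gkmm} lists these pairs.) At time $i$, the number of unpaired elements met so far, minus the number of waiting non-elements, is $e_F(i)$. Nothing is waiting when an unpaired element is met. So $F$ has $\max e_F$ unpaired elements, and there are $r(F)$ pairs.

The unpaired elements precede the unpaired non-elements, and no unpaired point lies between the two points of a pair. Hence the sets having the same pairs as $F$ are those formed by the paired elements of $F$ together with an initial segment of the unpaired points. They form a chain with one member of each size from $r(F)$ to $v-r(F)$. Its least member $\overline{F}$ is its only full-rank member. Therefore, for $0\le k\le v$,
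\begin{equation}\label{bij}
\begin{gathered}
\text{$K\mapsto\overline{K}$ is a bijection from $\tbinom{[v]}{k}$ onto}\\
\text{the full-rank subsets of $[v]$ of size at most $\min\{k,v-k\}$,}
\end{gathered}
\end{equation}
and $|\overline{K}|=r(K)$. In particular, for $t\le v/2$ there are $\binom vt$ full-rank sets of size at most $t$, and $\binom vt-\binom v{t-1}$ of size exactly $t$.

\section{The inclusion matrix $W_{\overline{t}k}(v)$}

A square integral matrix is {\it unimodular} if its determinant is $\pm1$. An integral $m\times n$ matrix $A$ with $m\le n$ has a {\it Smith normal form} $UAV=(D\mid O)$, where $U$ and $V$ are unimodular and $D$ is diagonal with nonnegative entries $d_1\mid\cdots\mid d_m$; see \cite{new}. The matrices $U$ and $V$ are invertible modulo any prime $p$, so the rows of $A$ are independent modulo $p$ exactly when $p$ divides no $d_i$. Thus $D=I$ if and only if the rows of $A$ are independent modulo every prime.

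Let $t\le k\le v-t$. In \cite{gkmm}, $W_{\overline{t}k}(v)$ is the inclusion matrix of the sets $\overline{T}$, $T\in\binom{[v]}t$, vs.\ $\binom{[v]}k$. By (\ref{bij}), its row indices are the full-rank subsets of $[v]$ of size at most $t$.

\begin{thm}\label{snf}
If $0\le t\le k\le v-t$, then $W_{\overline{t}k}(v)$ has Smith normal form $(I\mid O)$, with $I$ the identity matrix of order $\binom vt$.
\end{thm}

\begin{proof}
We show by induction on $t$ that the rows are independent modulo any prime $p$. For $t=0$ there is a single row of ones. Let $t\ge1$ and consider a relation
\begin{equation}\label{rel}
\sum_{S\subseteq K}c_S=0\qquad\text{for all }K\in\tbinom{[v]}{k},
\end{equation}
where $c_S\in\mathbb{F}_p$, and $c_S=0$ whenever $S$ is not a row index.

Let $1\le j<v$ and $X=[v]\setminus\{j,j+1\}$. Subtracting the equation for $L\cup\{j\}$ from the equation for $L\cup\{j+1\}$ gives
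\begin{equation}\label{diff}
\sum_{T\subseteq L}\bigl(c_{T\cup\{j+1\}}-c_{T\cup\{j\}}\bigr)=0\qquad\text{for all }L\in\tbinom{X}{k-1}.
\end{equation}
Renumber $X$ as $[v-2]$ in increasing order. By (\ref{del}), the difference belonging to $T\subseteq X$ is zero unless $T$ becomes a full-rank set of size at most $t-1$. So (\ref{diff}) is a relation among the rows of $W_{\overline{t-1},k-1}(v-2)$. Since $t-1\le k-1\le(v-2)-(t-1)$, all the differences vanish by induction.

Thus $c_S$ is unchanged when $j$ and $j+1$ are interchanged. This holds for every $j$, so $c_S$ depends only on $|S|$. Each nonempty $S$ has the same size as a set containing $1$, which is not a row index, so $c_S=0$. Then (\ref{rel}) gives $c_\emptyset=0$.
\end{proof}

\begin{example}
For $v=4$ and $t=k=2$ the row indices are $\emptyset,2,3,4,24,34$. For $j=2$, the equations (\ref{diff}) are
$$c_3-c_2=0,\qquad (c_3-c_2)+(c_{34}-c_{24})=0.$$
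They express a relation between the two rows $(1,1)$ and $(0,1)$ of $W_{\overline{1}1}(2)$. Together with the equations for $j=1$ and $j=3$, they give $c_4=c_3=c_2=c_1=0$ and $c_{34}=c_{24}=c_{14}=0$.
\end{example}

The applications follow as in \cite{bier,gkmm}. Let $D_{\overline{t}k}$ be the diagonal matrix with entry $\binom{k-|S|}{t-|S|}$ at each row index $S$ of $W_{\overline{t}k}$. Counting the $t$-sets that lie between $S$ and $K$ gives
\begin{equation}\label{wd}
W_{\overline{t}t}W_{tk}=D_{\overline{t}k}W_{\overline{t}k}.
\end{equation}
The square matrix $W_{\overline{t}t}$ is unimodular by Theorem \ref{snf}. So the first corollary is immediate.

\begin{cor}
Let $t\le k\le v-t$. Over every field, $W_{\overline{t}k}$ has rank $\binom vt$. If the numbers $\binom{k-i}{t-i}$, $0\le i\le t$, are all nonzero in the field, then $W_{\overline{t}k}$ and $W_{tk}$ have the same row space.
\end{cor}

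The next two results are Wilson's \cite{wil90,wil73}. For a constant vector ${\bf b}$, the second is also due to Graver and Jurkat \cite{gj}.

\begin{cor}
For $t\le k\le v-t$, the matrix $W_{tk}$ has a diagonal form in which $\binom{k-i}{t-i}$ occurs $\binom vi-\binom v{i-1}$ times, for $i=0,\ldots,t$.
\end{cor}

\begin{proof}
By Theorem \ref{snf}, $W_{\overline{t}k}V=(U^{-1}\mid O)$ for some unimodular $U$ and $V$. Put $V'=V\,{\rm diag}(U,I)$. Then $W_{\overline{t}k}V'=(I\mid O)$, and (\ref{wd}) gives $W_{\overline{t}t}W_{tk}V'=(D_{\overline{t}k}\mid O)$. The multiplicities were counted in Section 3.
\end{proof}

\begin{cor}
For $t\le k\le v-t$, the system $W_{tk}{\bf x}={\bf b}$ is solvable in integers if and only if $D_{\overline{t}k}^{-1}W_{\overline{t}t}{\bf b}$ is integral.
\end{cor}

\begin{proof}
By (\ref{wd}), the system is equivalent to $W_{\overline{t}k}{\bf x}=D_{\overline{t}k}^{-1}W_{\overline{t}t}{\bf b}$. By Theorem \ref{snf}, $W_{\overline{t}k}$ maps the integral vectors onto the integral vectors.
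\end{proof}

\begin{remark}
The proof in \cite{gkmm} also shows that the columns $K$ with $r(K)\le t$ form a unimodular submatrix. Our proof gives this too. By (\ref{bij}) there are $\binom vt$ such columns, so it suffices to repeat the induction with (\ref{rel}) assumed only for them. The inequality $\max e_{F'}\le\max e_F$ of Section 2 says that $r(F)\le r(F')+1$. Hence (\ref{diff}) still holds for every $L$ of rank at most $t-1$ after renumbering, which is all that the induction now requires. For the base case and the last step, use the column $[k]$, which has rank $0$.
\end{remark}

\begin{remark}\label{credit}
Taking differences along an exchange of two points is an old device. It underlies the null designs of \cite{gj,gll} and the polytabloids used in \cite{jol}. We also recall, as folklore, a proof of Gottlieb's theorem \cite{got} on the rational rank of $W_{tk}$ in which such differences show inductively that a relation is constant. That proof ends with a division by $\binom kt$, and so fails in some characteristics. What we add is the observation that the same plan works for full-rank sets. Exchanges of {\it adjacent} points respect these sets, by (\ref{del}), and the absence of the point $1$ replaces the division.

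The closest proof of Theorem \ref{snf} is that of Byramji, Dahiya and Lovett \cite[Lemmas 3 and 5, Theorem 6]{bdl}. It is written over $\mathbb{F}_2$, but with signs it works over any field, and (\ref{diff}) is a single one of their swap derivatives. They first prove that the elements of a full-rank set can be matched to smaller non-elements. They then select a term of top degree with least sum of elements, and compose the swaps along its matching. Finally they check that no other term survives, and fill in the remaining coordinates. These steps are needed to exhibit a difference that is nonzero. Above, the induction makes every difference zero, and none of the steps is needed.

Khare and Sah \cite[Section 3]{ks} treat the square matrices, from which the general case follows by omitting rows. Deleting the single point $v$, as they and the authors of \cite{gkmm} do, can take the parameters out of range. They repair this by complementation and an inclusion--exclusion transform. The step from $(t,k,v)$ to $(t-1,k-1,v-2)$ preserves both $k-t$ and $v-k-t$, so it never leaves the range.
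\end{remark}

\section{The inclusion matrix $W_{t\underline{k}}(v)$}

For a $k$-set $K$ put $\underline{K}=[v]\setminus\overline{[v]\setminus K}$. Following \cite{gkmm}, let $W_{t\underline{k}}$ be the inclusion matrix of $\binom{[v]}t$ vs.\ the sets $\underline{K}$. By (\ref{bij}), its column indices are the sets $[v]\setminus S$, where $S$ is full-rank and $|S|\le\min\{k,v-k\}$.

Let $t\le k\le v-t$. We have $T\subseteq[v]\setminus S$ exactly when $S\subseteq[v]\setminus T$. So the columns with $|S|\le t$ form the transpose of the square matrix $W_{\overline{t},v-t}$, which is unimodular by Theorem \ref{snf}.

Next, let $D_{t\underline{k}}$ be the diagonal matrix with entry $\binom{|J|-t}{k-t}$ at each column index $J$. These entries are positive because $|J|\ge k$. Counting the $k$-sets that lie between $T$ and $J$ gives
$$W_{tk}W_{k\underline{k}}=W_{t\underline{k}}D_{t\underline{k}}.$$
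These two facts prove the second theorem of \cite{gkmm}.

\begin{thm}
Suppose that $0\le t\le k\le v-t$.

\noindent{\rm(i)} The Smith normal form of $W_{t\underline{k}}$ is $(I\mid O)$, so its rows are independent modulo every prime.

\noindent{\rm(ii)} A vector ${\bf x}$ satisfies $W_{t\underline{k}}{\bf x}=\lambda{\bf 1}$ exactly when $W_{k\underline{k}}D_{t\underline{k}}^{-1}{\bf x}$ solves {\rm(\ref{design})}.
\end{thm}

\end{document}
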